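\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\htop}{h_{top}}

\begin{document}

\title[Irregular points and loop insertion]{Entropy of irregular points that are not uniformly hyperbolic: a short proof by loop insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou and Tian showed that, for a $C^{1+\alpha}$ diffeomorphism, the entropy of a hyperbolic ergodic measure whose support is not uniformly hyperbolic is a lower bound for the topological entropy of the irregular points that are not uniformly hyperbolic. We give a short proof of this theorem and of its $C^1$ version for homoclinic classes. The proof covers all five kinds of statistical behavior that they consider, and it removes the uniform separation hypothesis from the three cases where they assume it. It consists in inserting closed pseudo-orbits into the typical orbits of one hyperbolic set and shadowing the result.
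\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a compact Riemannian manifold $M$. A point $x$ is \emph{irregular} if its empirical measures
$$\cE_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}$$
do not converge. No invariant measure charges the set $IR(f)$ of such points, yet this set often has full topological entropy. That was proved for the full shift by Pesin and Pitskel \cite{PP}, for horseshoes and conformal repellers by Barreira and Schmeling \cite{BS}, under specification by Chen, K\"upper and Shu \cite{CKS}, and under shadowing by Dong, Oprocha and Tian \cite{DOT}.

Beyond uniform hyperbolicity one can obtain lower bounds by looking inside horseshoes; see \cite{BNRR} and the theorem of Dong and Tian quoted in \cite[Theorem 1.1]{HT}. The irregular orbits found in this way stay in a hyperbolic set. Hou and Tian \cite{HT} proved that the same bounds hold for irregular orbits that stay in no hyperbolic set. The purpose of this paper is to give a short proof of their result.

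We first fix the terminology. A point is \emph{uniformly hyperbolic} if the closure of its forward orbit is a hyperbolic set. An invariant measure $\mu$ is \emph{uniformly hyperbolic} if its support $S_\mu$ is a hyperbolic set. An ergodic measure is \emph{hyperbolic} if its Lyapunov exponents are nonzero and both signs occur. Two hyperbolic periodic saddles are \emph{homoclinically related} if the unstable manifold of each orbit has a transverse intersection with the stable manifold of the other. The \emph{homoclinic class} $H(p)$ is the closure of the set of saddles related to $p$.

We write $V_f(x)$ for the set of accumulation points of $(\cE_n(x))$ and $\omega(f,x)$ for the $\omega$-limit set of $x$. Put
$$QR(f)=M\setminus IR(f),\quad Rec=\{x:x\in\omega(f,x)\},\quad Trans=\{x:\omega(f,x)=M\}.$$
Let $E$ be the set of points of $Rec$ that are not uniformly hyperbolic. The five sets studied in \cite{HT} are
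\begin{align*}
E_a&=\{x\in E\cap IR(f):\text{every measure in $V_f(x)$ is uniformly hyperbolic}\},\\
E_b&=\{x\in E\cap QR(f):\text{the measure $\lim\cE_n(x)$ is uniformly hyperbolic}\},\\
E_c&=\{x\in E\cap IR(f):\text{some but not all measures in $V_f(x)$ are uniformly hyperbolic}\},\\
E_d&=\{x\in E\cap IR(f):\text{no measure in $V_f(x)$ is uniformly hyperbolic}\},\\
E_e&=\{x\in E\cap QR(f):\text{the measure $\lim\cE_n(x)$ is not uniformly hyperbolic}\}.
\end{align*}
The first theorem concerns homoclinic classes.

\begin{maintheorem}\label{thmA}
Let $f$ be a $C^1$ diffeomorphism with a homoclinic class $H(p)$ that is not a hyperbolic set. Let $\Lambda$ be a transitive locally maximal hyperbolic set containing a periodic point $q$ homoclinically related to $p$. Then
$$\htop(f,E_*)\geq\htop(f,\Lambda)\quad\text{and}\quad \htop(f,E_*)>0\qquad\text{for all }*\in\{a,b,c,d,e\}.$$
Moreover, $\htop(f,\Lambda)>0$ unless $\Lambda$ is a single periodic orbit. If $H(p)=M$, the same bounds hold for $E_*\cap Trans$.
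\end{maintheorem}

The second follows from it by Katok's horseshoe theorem.

\begin{maintheorem}\label{thmB}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism and $\mu$ a hyperbolic ergodic measure that is not uniformly hyperbolic. Then
$$\htop(f,E_*)\geq h_\mu(f)\qquad\text{for all }*\in\{a,b,c,d,e\}.$$
If $S_\mu=M$, the same bound holds for $E_*\cap Trans$.
\end{maintheorem}

\begin{maincorollary}\label{corA}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism. Suppose that $h_{\mu_n}(f)\to\htop(f)>0$ for a sequence, possibly constant, of hyperbolic ergodic measures that are not uniformly hyperbolic. Then each $E_*$ has entropy $\htop(f)$. If the $\mu_n$ have full support, so that $S_{\mu_n}=M$, then each $E_*\cap Trans$ also has entropy $\htop(f)$.
\end{maincorollary}

\begin{Rem}
These are the results stated in the introduction of \cite{HT}, except that there the cases $c$, $d$, $e$ require the uniform separation property. The abstract theorems of \cite{HT}, which treat arbitrary compact connected sets of measures, are neither used nor reproved here.
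\end{Rem}

The proof in \cite{HT} assembles a Cantor set from separated sets chosen for infinitely many auxiliary ergodic measures. It uses specification, a periodic decomposition, entropy density, uniform separation and the variational principle of Feng and Huang \cite{FH}. The same scheme has recently been applied to Lorenz attractors \cite{HTWZ}.

None of these tools is needed below. We take a point $x\in\Lambda$ that is generic for one fixed ergodic measure, and interrupt its orbit at times that do not depend on $x$. During each interruption we go around a closed pseudo-orbit that is almost dense in $H(p)$. Then we resume the orbit of $x$ \emph{at the point where we left it}. Since we return to the same point, mixing plays no role. Since the whole orbit of $x$ is retained, the statistics of the new orbit come from Birkhoff's theorem, and its Bowen balls pull back into Bowen balls around $x$. All the entropy thus comes from a single measure, which is why uniform separation disappears.

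Several ideas are borrowed. From \cite{HT} we take the exhaustion of the class by hyperbolic sets, the stage-by-stage shadowing through finer and finer nets, and the reduction to segments of measures. Stages of rapidly growing length are standard in this subject \cite{BS,PS}. Sparse insertion of prescribed words is a known way to preserve dimension in shift spaces; see, for example, Feng and Wu \cite{FW}. Lemma \ref{lem-loops} is a pseudo-orbit form of Sigmund's approximation by periodic measures \cite{Sig}. The improvement of shadowing by expansiveness is familiar from the theory of limit shadowing \cite{Pil}.

\medskip
\textbf{Organization of this paper.} Section \ref{sec-prelim} states the classical results that we use. Section \ref{sec-saturated} contains the construction, which bounds from below the entropy of the saturated set of a segment of measures. Section \ref{sec-proofs} deduces Theorems \ref{thmA} and \ref{thmB}.

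\section{Preliminaries}\label{sec-prelim}

\subsection{Entropy}
Let $B_n(x,\eps)=\{y:d(f^i(x),f^i(y))<\eps\text{ for }0\leq i<n\}$. For $Z\subset M$ put
$$\cM^s_{N,\eps}(Z)=\inf\Big\{\sum_je^{-sn_j}:\ Z\subset\bigcup_jB_{n_j}(z_j,\eps),\ z_j\in M,\ n_j\geq N\Big\},$$
where the covers are finite or countable, and let $\cM^s(Z)=\sup_{N,\eps}\cM^s_{N,\eps}(Z)$. Bowen's entropy $\htop(f,Z)$ is the number such that $\cM^s(Z)=\infty$ for $s<\htop(f,Z)$ and $\cM^s(Z)=0$ for $s>\htop(f,Z)$; see \cite{Bowen} and \cite[\S11]{Pesin}. It is monotone in $Z$. For a compact invariant set it is the usual topological entropy. By the variational principle, it then equals the supremum of $h_\mu(f)$ over the ergodic measures carried by that set.

\begin{Thm}[{\cite[Theorem 1]{Bowen}}]\label{thm-bowen}
If $\mu$ is an invariant probability measure and $\mu(Z)=1$, then $\htop(f,Z)\geq h_\mu(f)$.
\end{Thm}

\subsection{Hyperbolic sets and shadowing}
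A finite or infinite sequence $(u_i)$ is a \emph{$\rho$-pseudo-orbit} if $d(f(u_i),u_{i+1})<\rho$ for all $i$. It has a \emph{jump} at $i$ if $f(u_i)\neq u_{i+1}$. A point $y$ \emph{$\eps$-shadows} it if $d(f^i(y),u_i)\leq\eps$ for all $i$. A \emph{$\rho$-loop of length $L$} is a $\rho$-pseudo-orbit $(u_i)_{i\in\Z}$ with $u_{i+L}=u_i$ for all $i$. Its \emph{measure} is $\frac1L\sum_{i=0}^{L-1}\delta_{u_i}$.

A compact invariant set $\Gamma$ is \emph{chain transitive} if, for every $\rho>0$, any point of $\Gamma$ can be joined to any point of $\Gamma$ by a $\rho$-pseudo-orbit in $\Gamma$. Transitive sets, that is, those equal to the $\omega$-limit set of one of their points, are chain transitive.

Hyperbolic sets are always compact and invariant. We use the following textbook facts about $C^1$ diffeomorphisms \cite{KH,New}.

\begin{description}
\item[(H1)] Compact invariant subsets and finite unions of hyperbolic sets are hyperbolic. Being homoclinically related is an equivalence relation. Two related periodic orbits, together with one transverse connecting orbit in each direction, form a chain transitive hyperbolic set.

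\item[(H2)] Every hyperbolic set $\Gamma$ lies in a hyperbolic set $\Gamma^+$ with the following property. For each $\eps>0$ there is $\rho>0$ such that every two-sided $\rho$-pseudo-orbit in $\Gamma$ is $\eps$-shadowed by a point of $\Gamma^+$. One takes for $\Gamma^+$ the maximal invariant set of a small closed neighborhood of $\Gamma$ \cite[Proposition 6.4.6 and Theorem 18.1.2]{KH}. In particular, $\Gamma^+=\Gamma$ if $\Gamma$ is locally maximal.

\item[(H3)] Every hyperbolic set $\Gamma$ has an expansivity constant $c>0$: if $u,v\in\Gamma$ and $d(f^i(u),f^i(v))\leq c$ for all $i\in\Z$, then $u=v$ \cite[Corollary 6.4.10]{KH}. Hence, by compactness, for each $\rho>0$ there is $R\geq1$ such that
$$u,v\in\Gamma,\quad d(f^i(u),f^i(v))\leq c\ \text{ for }|i|\leq R\quad\Longrightarrow\quad d(u,v)<\rho.$$

\item[(H4)] (Birkhoff--Smale.) If $H(p)$ is not a single orbit, then $p$ belongs to an infinite transitive locally maximal hyperbolic set.
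\end{description}

\subsection{Hyperbolic measures}
As in \cite{HT}, the next result serves only to pass from Theorem \ref{thmA} to Theorem \ref{thmB}. See \cite{Katok} and \cite[Supplement, \S S.5]{KH}, and \cite[Section 2]{BCS} for an account in arbitrary dimension.

\begin{Thm}[Katok]\label{thm-katok}
Let $\mu$ be a non-atomic hyperbolic ergodic measure of a $C^{1+\alpha}$ diffeomorphism $f$, and let $\eta>0$. There are a transitive locally maximal hyperbolic set $\Lambda$ and a periodic saddle $p\in\Lambda$ such that $S_\mu\subset H(p)$ and $\htop(f,\Lambda)\geq h_\mu(f)-\eta$.
\end{Thm}

\section{Saturated sets}\label{sec-saturated}

Throughout this section $f$ is a $C^1$ diffeomorphism and $\Lambda$ is a transitive hyperbolic set containing a periodic saddle $q$. Fix a sequence $p_0=q,p_1,p_2,\dots$ of saddles related to $q$ that is dense in $H(q)$. Let $\nu_j$ be the invariant probability measure on the orbit of $p_j$, and fix a measure
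\begin{equation}\label{eq-nu}
\nu=\sum_{j\geq0}\lambda_j\nu_j,\qquad \lambda_0>0,\quad\lambda_j\geq0,\quad\sum_{j\geq0}\lambda_j=1.
\end{equation}
The \emph{saturated set} of a set $K$ of measures is $G_K=\{y\in M:V_f(y)=K\}$.

\begin{maintheorem}\label{thmC}
Let $\mu$ be an ergodic measure on $\Lambda$ with $h_\mu(f)>0$. Let $0\leq a\leq b<1$ and $K=\{(1-t)\mu+t\nu:a\leq t\leq b\}$. Then
$$\htop\big(f,\{y\in G_K\cap Rec:\ H(q)\subset\omega(f,y)\}\big)\geq(1-b)\,h_\mu(f).$$
\end{maintheorem}

\subsection{Some lemmas}
A hyperbolic set need not lie in a locally maximal one \cite{Fisher}. We avoid this issue by letting the pseudo-orbits of each set in our exhaustion be shadowed in the next set.

\begin{Lem}\label{lem-sets}
There are chain transitive hyperbolic sets $\Lambda=\Lambda_0\subset\Lambda_1\subset\cdots$ with $p_k\in\Lambda_k$ and the following property. For all $k\geq0$ and $\eps>0$ there is $\rho>0$ such that every two-sided $\rho$-pseudo-orbit in $\Lambda_k$ with finitely many jumps is $\eps$-shadowed by a point of $\Lambda_{k+1}$.
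\end{Lem}

\begin{proof}
Given $\Lambda_k$, add to it the orbit of $p_{k+1}$ and two transverse orbits connecting it with the orbit of $q$, one in each direction. By (H1), the resulting set $\Gamma$ is hyperbolic and chain transitive. Put
$$W=\{z\in\Gamma^+:d(f^i(z),\Gamma)\to0\text{ as }|i|\to\infty\},\qquad\Lambda_{k+1}=\overline W.$$
Then $\Gamma\subset\Lambda_{k+1}\subset\Gamma^+$, and $\Lambda_{k+1}$ is hyperbolic. To join $z\in W$ to $z'\in W$, follow the orbit of $z$ until it is close to $\Gamma$, cross $\Gamma$ by a pseudo-orbit, and finish along the past orbit of $z'$. As $W$ is dense in $\Lambda_{k+1}$, this set is chain transitive.

We may assume that $\eps$ is an expansivity constant of $\Gamma^+$. Take $\rho$ from (H2). A $\rho$-pseudo-orbit $(u_i)$ in $\Lambda_k$ is $\eps$-shadowed by some $z\in\Gamma^+$. If it has finitely many jumps, (H3) gives $d(f^i(z),u_i)\to0$ as $|i|\to\infty$, so $z\in W$.
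\end{proof}

Let $X=\overline{\bigcup_k\Lambda_k}$. This set contains $H(q)$. The next lemma shadows pseudo-orbits that climb through all the $\Lambda_k$. Intervals of times are intervals of integers.

\begin{Lem}\label{lem-shadow}
For every $\eps>0$ there are numbers $\rho_k\in(0,1/k)$ and integers $R_k\geq1$, for $k\geq1$, with the following property. Let $0=T_0<T_1<\cdots$ and $I_k=[T_{k-1},T_k)$. Suppose that a sequence $(w_i)_{i\geq0}$ satisfies, for every $k\geq1$:
\begin{enumerate}
\item[(i)] $w_i\in\Lambda_k$ for $i\in I_k$, and $d(f(w_{i-1}),w_i)<\rho_k$ for $i\in I_k\setminus\{0\}$;
\item[(ii)] $|I_k|\geq R_k$, and the last $R_k$ terms indexed by $I_k$ form an orbit segment.
\end{enumerate}
Then there is $y\in X$ such that
\begin{equation}\label{eq-shadow}
d(f^i(y),w_i)\leq2^{1-k}\eps\qquad\text{for all }k\geq1\text{ and }i\in I_k.
\end{equation}
\end{Lem}

\begin{proof}
Let $\eps_k\leq2^{-k}\eps$ be an expansivity constant of $\Lambda_{k+1}$. By Lemma \ref{lem-sets}, choose $\rho_k\in(0,1/k)$ so that $2\rho_k$-pseudo-orbits in $\Lambda_k$ with finitely many jumps are $\eps_k$-shadowed in $\Lambda_{k+1}$. Let $R_k$ be given by (H3) for the set $\Lambda_{k+1}$, with $c=\eps_k$ and $\rho=\rho_{k+1}$.

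Starting from $y_0=w_0$, we construct points $y_k$ with
\begin{equation}\label{eq-induction}
y_k\in\Lambda_{k+1},\qquad d(f^{T_k}(y_k),w_{T_k})<2\rho_{k+1}.
\end{equation}
Given $y_{k-1}$, the sequence
$$u_i=\begin{cases}f^i(y_{k-1}),&i<T_{k-1},\\ w_i,&i\in I_k,\\ f^{\,i-T_k+1}(w_{T_k-1}),&i\geq T_k\end{cases}$$
is a $2\rho_k$-pseudo-orbit in $\Lambda_k$ with finitely many jumps. Let $y_k\in\Lambda_{k+1}$ be a point that $\eps_k$-shadows it. By (ii), the terms $u_i$ with $i\geq T_k-R_k$ form a true orbit, so $d(f^{T_k}(y_k),u_{T_k})<\rho_{k+1}$ by the choice of $R_k$. Also $d(u_{T_k},w_{T_k})<\rho_{k+1}$ by (i). This gives \eqref{eq-induction}.

For $i\in I_k$ we have $d(f^i(y_k),w_i)\leq\eps_k$, and $d(f^i(y_l),f^i(y_{l-1}))\leq\eps_l$ for every $l>k$. The case $i=0$ shows that $y_l$ converges to some $y\in X$. Summing these estimates gives \eqref{eq-shadow}.
\end{proof}

\begin{Lem}\label{lem-loops}
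For any positive numbers $r_k$ there are $r_k$-loops $\gamma_k$ in $\Lambda_k$ whose measures converge to $\nu$, and such that every point of $\Lambda_k$ is at distance less than $r_k$ from a point of $\gamma_k$.
\end{Lem}

\begin{proof}
By chain transitivity, some $r_k$-loop in $\Lambda_k$ visits $p_0,\dots,p_k$ and all points of a finite $r_k/2$-dense subset of $\Lambda_k$. For each $j\leq k$, insert at one visit to $p_j$ exactly $\lfloor n\lambda_j/\pi_j\rfloor$ turns around the orbit of $p_j$, where $\pi_j$ is its period. As $n\to\infty$, the measure of the new loop tends to $\sum_{j\leq k}\lambda_j\nu_j\big/\sum_{j\leq k}\lambda_j$. Take $n$ so large that it is within $1/k$ of this limit, in a fixed metric for the weak$^*$ topology. These limits tend to $\nu$ as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Fix $0<s<h_\mu(f)$ and $0<\theta<1-b$. Let $Z=\{x\in\Lambda:\cE_n(x)\to\mu\}$. Birkhoff's theorem gives $\mu(Z)=1$. By Theorem \ref{thm-bowen} there are $\eps>0$ and $N$ such that
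\begin{equation}\label{eq-scale}
\cM^s_{N,4\eps}(Z)\geq1.
\end{equation}
Take $\rho_k$ and $R_k$ from Lemma \ref{lem-shadow} for this $\eps$. Take the loops $\gamma_k$ from Lemma \ref{lem-loops} with $r_k=\rho_k/2$.

\medskip
\textbf{Step 1: choose the times.}
Pick rational numbers $t_k\in(0,1)$ with $t_{2k}\to a$ and $t_{2k+1}\to b$. Traversing $\gamma_k$ several times does not change its measure. So we may assume that its length $L_k$ is such that $Q_k=L_k/t_k$ is an integer and $Q_k-L_k\geq R_k$. Put $T_0=0$, and choose $T_k$ inductively so that $T_k-T_{k-1}$ is a positive multiple of $Q_k$ and
\begin{equation}\label{eq-growth}
T_k\geq k\,(T_{k-1}+Q_{k+1}).
\end{equation}
Cut $I_k=[T_{k-1},T_k)$ into blocks of length $Q_k$. Call the first $L_k$ times of each block \emph{loop times} and the others \emph{free times}. Let $m(n)$ be the number of free times in $[0,n)$, so that $\tau_n=1-m(n)/n$ is the proportion of loop times.

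Each block in $I_k$ has proportion exactly $t_k$ of loop times. For $T_k\leq n<T_{k+1}$, the number of loop times in $[0,n)$ therefore differs from $t_kT_k+t_{k+1}(n-T_k)$ by at most $T_{k-1}+Q_{k+1}$. By \eqref{eq-growth},
$$\Big|\tau_n-\frac{T_k}{n}\,t_k-\Big(1-\frac{T_k}{n}\Big)t_{k+1}\Big|\leq\frac1k .$$
Thus all accumulation points of $(\tau_n)$ lie in $[a,b]$, and taking $n=T_k$ shows that $a$ and $b$ are among them. Since $\tau_{n+1}-\tau_n\to0$,
\begin{equation}\label{eq-tau}
\text{the set of accumulation points of $(\tau_n)$ is $[a,b]$.}
\end{equation}

\medskip
\textbf{Step 2: insert the loops.}
Given $x\in Z$, define $(w_i)_{i\geq0}$ as follows. At a free time $i$, put
$$w_i=f^{m(i)}(x).$$
If a block in $I_k$ starts at time $i$, let $w_i,\dots,w_{i+L_k-1}$ go once around $\gamma_k$, starting from a point with $d(w_i,f^{m(i)}(x))<\rho_k/2$.

In such a block we have $w_{i+L_k}=f^{m(i)}(x)$, and also $f(w_{i-1})=f^{m(i)}(x)$ if $i>0$. Hence the jump into the loop is smaller than $\rho_k/2$, as are the jumps within it. The jump out of it satisfies
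$$d(f(w_{i+L_k-1}),w_{i+L_k})\leq d(f(w_{i+L_k-1}),w_i)+d(w_i,f^{m(i)}(x))<\rho_k.$$
Every block in $I_k$ ends with at least $R_k$ consecutive points of the orbit of $x$. So Lemma \ref{lem-shadow} applies and gives a point $y=\Phi(x)\in X$ satisfying \eqref{eq-shadow}. No regularity of the map $\Phi$ is needed.

\medskip
Put $Y=\Phi(Z)$. We claim that:
\begin{enumerate}
\item every $y\in Y$ is recurrent and satisfies $H(q)\subset\omega(f,y)$;
\item $Y\subset G_K$;
\item $\htop(f,Y)\geq\theta s$.
\end{enumerate}
The theorem follows from these claims on letting $s\to h_\mu(f)$ and $\theta\to1-b$.

\medskip
\textbf{Proof of Item (1).}
During $I_k$, the sequence $(w_i)$ goes around $\gamma_k$. So the orbit of $y$ comes within $\rho_k+2^{1-k}\eps$ of every point of $\Lambda_k$ at some time in $I_k$. The sets $\Lambda_k$ increase, hence $\omega(f,y)\supset X$. Finally, $X$ contains both $y$ and $H(q)$.

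\medskip
\textbf{Proof of Item (2).}
Let $y=\Phi(x)$ and let $\varphi:M\to\mathbb R$ be continuous. We split $\sum_{i<n}\varphi(w_i)$ into two parts. As $x\in Z$, the free times contribute
$$\sum_{j<m(n)}\varphi(f^j(x))=m(n)\int\varphi\,d\mu+o(n).$$
The loop times before $n$ make up complete loops and at most one incomplete loop. By \eqref{eq-growth}, the incomplete one has length $o(n)$. The average of $\varphi$ over a complete loop $\gamma_k$ does not depend on the starting point, and it tends to $\int\varphi\,d\nu$ as $k\to\infty$. So the loop times contribute $(n-m(n))\int\varphi\,d\nu+o(n)$. By \eqref{eq-shadow} we have $\varphi(f^i(y))-\varphi(w_i)\to0$, and therefore
$$\int\varphi\,d\cE_n(y)=(1-\tau_n)\int\varphi\,d\mu+\tau_n\int\varphi\,d\nu+o(1).$$
Together with \eqref{eq-tau}, this gives $V_f(y)=K$.

\medskip
\textbf{Proof of Item (3).}
By \eqref{eq-tau} there is $N'$ such that $m(n)\geq\theta n\geq N$ for all $n\geq N'$. Consider a cover of $Y$ by balls $B_{n_j}(z_j,\eps)$ with $n_j\geq N'$. Discard the balls that miss $Y$, and for each remaining one choose $x_j\in Z$ with $\Phi(x_j)\in B_{n_j}(z_j,\eps)$.

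Suppose that $x\in Z$ and $\Phi(x)\in B_{n_j}(z_j,\eps)$. The free times are the same for $x$ and $x_j$. At each free time $i<n_j$, \eqref{eq-shadow} gives
$$d\big(f^{m(i)}(x),f^{m(i)}(x_j)\big)\leq\eps+d\big(f^i(\Phi(x)),f^i(\Phi(x_j))\big)+\eps<4\eps.$$
As $i$ runs through these times, $m(i)$ runs through $0,\dots,m(n_j)-1$. Hence the balls $B_{m(n_j)}(x_j,4\eps)$ cover $Z$. By \eqref{eq-scale},
$$\sum_je^{-\theta sn_j}\geq\sum_je^{-s\,m(n_j)}\geq1.$$
Thus $\cM^{\theta s}_{N',\eps}(Y)\geq1$, and so $\htop(f,Y)\geq\theta s$. \qed

\section{Homoclinic classes and hyperbolic measures: proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec-proofs}

\noindent\textbf{Proof of Theorem \ref{thmA}.}
We first recall why $\htop(f,\Lambda)>0$ when $\Lambda$ contains a point $z$ outside the orbit of $q$. Let $3\eps$ be the distance from $z$ to that orbit, and take $\rho$ from (H2), with $\Lambda^+=\Lambda$. Choose a $\rho$-loop in $\Lambda$ that starts at $q$, visits $z$, and has length $L$ divisible by the period of $q$. This loop and the segment $q,\dots,f^{L-1}(q)$ can be concatenated in any order. Shadowing the concatenations gives $2^n$ points of $\Lambda$ that are $(nL,\eps/2)$-separated. Hence $\htop(f,\Lambda)\geq(\log2)/L$.

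The class $H(p)$ is not a single orbit, because it is not hyperbolic. If $\Lambda$ is a single orbit, we replace it by the set given by (H4) and replace $q$ by $p$. We may therefore assume that $\htop(f,\Lambda)>0$.

Fix $\eta\in(0,1)$ and an ergodic measure $\mu$ on $\Lambda$ with $h_\mu(f)>0$. We have $H(q)=H(p)$. In \eqref{eq-nu} we take either $\nu=\nu_0$ or
$$\nu=\nu_\infty:=\sum_{j\geq0}2^{-j-1}\nu_j,\qquad\text{whose support is }H(p).$$
Apply Theorem \ref{thmC} with the following data.
$$\begin{array}{c|ccccc}
\text{target set}&E_a&E_b&E_c&E_d&E_e\\ \hline
\nu&\nu_0&\nu_0&\nu_\infty&\nu_\infty&\nu_\infty\\
{[a,b]}&[0,\eta]&\{0\}&[0,\eta]&[\eta/2,\eta]&\{\eta\}
\end{array}$$
Let $y$ be a point of the set whose entropy is estimated there. It is recurrent, and its orbit closure contains $H(p)$. By (H1) it is not uniformly hyperbolic, so $y\in E$.

We have $\mu\neq\nu_0$ because $h_\mu(f)>0$, and $\mu\neq\nu_\infty$ because $S_\mu$ is hyperbolic. Hence $y$ is irregular exactly when $a<b$. The measure $(1-t)\mu+t\nu$ is supported in $\Lambda$ if $t=0$ or $\nu=\nu_0$, and is then uniformly hyperbolic. If $t>0$ and $\nu=\nu_\infty$, its support contains $H(p)$, so it is not uniformly hyperbolic. Thus in each column $y$ belongs to the target set, and
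$$\htop(f,E_*)\geq(1-\eta)\,h_\mu(f)\qquad\text{for all }*\in\{a,b,c,d,e\}.$$
Let $\eta\to0$ and take the supremum over $\mu$. The variational principle gives $\htop(f,E_*)\geq\htop(f,\Lambda)>0$. If $H(p)=M$, all the points $y$ above belong to $Trans$, so the same bounds hold for $E_*\cap Trans$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmB} and Corollary \ref{corA}.}
The measure $\mu$ has no atoms, since otherwise its support would be a hyperbolic periodic orbit. Given $\eta>0$, take $\Lambda$ and $p$ from Theorem \ref{thm-katok}. The class $H(p)$ contains $S_\mu$, so it is not a hyperbolic set, and it equals $M$ if $S_\mu=M$. Theorem \ref{thmA}, with $q=p$, bounds each entropy in question from below by $\htop(f,\Lambda)\geq h_\mu(f)-\eta$. Letting $\eta\to0$ proves Theorem \ref{thmB}. The corollary follows by applying it to each $\mu_n$, since no subset of $M$ has entropy larger than $\htop(f)$. \qed

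\end{document}
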